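\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bool}{\{0,1\}}
\newcommand{\ADT}{\mathrm{P}^{\land\text{-dt}}}
\newcommand{\RADT}{\mathrm{BPP}^{\land\text{-dt}}}
\newcommand{\ZDT}{\mathrm{P}^{0\text{-dt}}}
\newcommand{\PCC}{\mathrm{P}^{\text{cc}}}
\newcommand{\RCC}{\mathrm{BPP}^{\text{cc}}}
\newcommand{\spar}{\mathrm{spar}}
\newcommand{\FMBS}{\mathrm{FMBS}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
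\newcommand{\D}{\mathcal{D}}

\title{A cubic log-rank lower bound for AND-decision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the real polynomial of a boolean function $f:\bool^n\to\bool$ has $r$
monomials, or equivalently, that the matrix $f_\land(x,y)=f(x\land y)$ has rank $r$.
Knop, Lovett, McGuire and Yuan computed $f$ by an AND-decision tree of depth
$O(\log^5 r\cdot\log n)$, and conjectured that depth $\mathrm{poly}(\log r)$ is enough.
The known lower bounds are quadratic in $\log r$, as they are for the log-rank conjecture
itself. We construct functions with $n\le r$ that require depth $\Omega(\log^3 r)$, and we
improve the upper bound to $O(\log^3 r\cdot\log n)$. For polynomially many variables, the
optimal exponent therefore lies between $3$ and $4$. We also show that lifting with the
one-bit AND gadget incurs a polynomial loss even for total functions: at least quadratic
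for deterministic protocols, and at least nearly cubic for randomized ones.

The hard functions are unambiguous DNFs defined by a random edge-colored tournament. For
unambiguous DNFs with $N$ terms and at most $d\le\log N$ negated variables per term, we
determine the worst-case AND-decision tree depth up to a constant factor. It is
$\Theta(d\log^2 N)$, with no restriction on the number of variables.
\end{abstract}

\section{Introduction}

The log-rank conjecture of Lov\'asz and Saks~\cite{LS} asks whether every boolean matrix
of real rank $r$ has a deterministic protocol of cost $O(\log^c r)$, for an absolute
constant $c$. Protocols of cost $O(\sqrt r)$ are known~\cite{Lovett,ST}. From below, Nisan
and Wigderson~\cite{NW} showed that $c$ must exceed $1$, and G\"o\"os, Pitassi and
Watson~\cite{GPW} showed that $c\ge2$. Pabbaraju~\cite{Pab}, building on Balodis et
al.~\cite{BBGJK}, removed the lower-order factors and obtained $\Omega(\log^2 r)$.

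All these quadratic examples are \emph{unambiguous}: their rank is small because their
$1$-entries can be partitioned into few rectangles. By a theorem of
Yannakakis~\cite{Yan}, a partition of the $1$-entries into $m$ rectangles yields a protocol
of cost $O(\log^2 m)$. So unambiguity cannot take the exponent past $2$ in communication
complexity. This paper shows that it does take the exponent to $3$ in the query model
through which the conjecture has been approached for AND-functions.

\paragraph{AND-functions.}
The AND-function of $f:\bool^n\to\bool$ is the communication problem
$f_\land(x,y)=f(x\land y)$. Its rank equals the \emph{sparsity} $\spar(f)$, which counts
the monomials in the multilinear real polynomial of $f$~\cite{BdW}. An \emph{AND-decision
tree} (ADT) may ask in one step whether all the variables in a chosen set equal $1$. We
write $\ADT(f)$ for the least depth of an ADT for $f$, and $\PCC$ for deterministic
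communication complexity. Two players can answer an AND query with two bits, so
$\PCC(f_\land)\le2\ADT(f)$. With $r=\spar(f)$ and $C=\PCC(f_\land)$, Knop, Lovett, McGuire
and Yuan~\cite{KLMY} proved the log-rank theorem and the lifting theorem
\begin{equation}\label{eq:klmy}
  \ADT(f)=O(\log^5 r\cdot\log n),\qquad \ADT(f)=O(C^3\cdot\log n).
\end{equation}
They conjectured that $\ADT(f)\le\mathrm{poly}(\log r)$~\cite[Conjecture~6.1]{KLMY}.

Later work added randomized ADTs~\cite{CDMRS}, approximate sparsity~\cite{CDL}, and
randomized and quantum communication~\cite{BBCDL} to this picture. On the appropriate
scale, all these measures are polynomially related up to powers of $\log n$.

\paragraph{Lower bounds.}
Much less is known about which polynomials are needed. The DNF of~\cite{Pab} has sparsity
$2^{O(k)}$, and a certificate for its all-zero input must read $\Omega(k^2)$ variables.
This gives $\ADT(f)=\Omega(\log^2 r)$. To our knowledge no super-quadratic bound was known,
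and neither was a polynomial gap between $\ADT(f)$ and $\PCC(f_\land)$ for a total function.
Figure~\ref{fig:bounds} compares the earlier bounds with ours.

\begin{figure}[ht]
\centering
\begin{tabular}{llll}
\toprule
Parameter & Direction & Earlier bound on $\ADT(f)$ & This paper\\
\midrule
Sparsity $r$ & lower & $\Omega(\log^2 r)$ \cite{Pab} & $\Omega(\log^3 r)$\\
             & upper & $O(\log^5 r\cdot\log n)$ \cite{KLMY} & $O(\log^3 r\cdot\log n)$\\[3pt]
Communication $C$ & lower & $\Omega(C)$ & $\Omega(C^2)$\\
             & upper & $O(C^3\cdot\log n)$ \cite{KLMY} & unchanged\\
\bottomrule
\end{tabular}
\caption{Worst-case AND-decision tree depth of total boolean functions.}
\label{fig:bounds}
\end{figure}

\subsection{Main results}

A DNF is \emph{unambiguous} if no input satisfies two of its terms. Such a DNF equals the
sum of its terms. If there are $N$ terms, each with at most $d$ negated variables, then the
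sparsity is at most $N2^d$, however many positive literals the terms contain. Our main
construction exploits these free positive literals. All logarithms are in base $2$.

\begin{theorem}\label{thm:main}
For every sufficiently large $N$ and every integer $1\le d\le\log N$, there is an
unambiguous DNF $f$ on $dN$ variables, with $N$ terms and $d$ negated variables in each
term, such that
\[
  \ADT(f)\ge\frac{d\log^2 N}{250}-1 .
\]
\end{theorem}

With $d$ close to $\log N$, the sparsity is still polynomial in $N$.

\begin{theorem}[Cubic lower bound]\label{thm:cubic}
For every sufficiently large $r$ there is a boolean function $f$ on at most $r$ variables
with $\spar(f)\le r$ and
\[
  \ADT(f)=\Omega(\log^3 r).
\]
\end{theorem}

Hence the polynomial in the conjecture of~\cite{KLMY} must have degree at least $3$. The
next theorem shows that this lower bound is optimal up to a factor of $\log n$.

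\begin{theorem}[Upper bound]\label{thm:upper}
Let $n,r\ge2$. Every $f:\bool^n\to\bool$ with $\spar(f)\le r$ satisfies
\[
  \ADT(f)=O(\log^3 r\cdot\log n).
\]
\end{theorem}

The functions of Theorem~\ref{thm:main} are much easier for two players than for a tree,
and this limits every lifting theorem for the AND gadget. Below, $\RADT$ and $\RCC$ denote
randomized ADT depth and public-coin randomized communication complexity, both with error
$1/3$.

\begin{theorem}[The loss in lifting]\label{thm:lifting}
For every sufficiently large integer $k$ there are total boolean functions $f$ and $g$, on
$2^{O(k)}$ variables, such that
\begin{enumerate}[(i)]
\item $\PCC(f_\land)=O(k)$ and $\ADT(f)=\Omega(k^2)$;
\item $\RCC(g_\land)=O(k\log k)$ and $\RADT(g)=\Omega(k^3/\log k)$.
\end{enumerate}
\end{theorem}

These results fall short of a super-quadratic lower bound for the log-rank conjecture
itself. Our functions have deterministic protocols of cost $O(\log^2 r)$; see
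Section~\ref{sec:discussion}. We also leave a gap of one logarithmic factor between
Theorems~\ref{thm:cubic} and~\ref{thm:upper}.

\subsection{Proof overview}

Give each of the $N$ terms a private block of $d$ variables, which the term requires to be
$0$. For each pair of terms, choose one of their $2d$ private variables at random, and let
the term that does not own it require it to be $1$. The DNF is then unambiguous. Moreover,
a variable equal to $1$ falsifies only its owner, while a variable equal to $0$ falsifies a
random-looking $1/(2d)$ fraction of the terms.

We run an ADT on an input with about $N^{1/10}$ randomly placed zeros. Almost surely the
value is $0$, so the leaf that is reached has to rule out every term. We show that each
$0$-leaf is reached with tiny probability, in three steps.
\begin{enumerate}
\item Queries answered $1$ rule out few terms, since a large set of variables almost surely
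contains a zero.
\item Learning that a \emph{large} set contains a zero also rules out few terms, since
very few terms contain the whole set among their positive literals.
\item The leaf must therefore confine zeros to \emph{small} sets. It needs
$\Omega(d\log N)$ such zeros, because each one removes only a $1/(2d)$ fraction of the
remaining terms. Each of them costs a factor $N^{-\Omega(1)}$ in probability.
\end{enumerate}
It follows that the tree has $N^{\Omega(d\log N)}$ leaves, which gives
Theorem~\ref{thm:main}.

Two players avoid this search. If $x\land y$ satisfies a term, then one of them holds at
least half of its zeros. That player can narrow the term down to $O(\log N)$ candidates
without communicating, and to a single candidate when $d=1$. This is the source of the
gaps in Theorem~\ref{thm:lifting}.

For Theorem~\ref{thm:upper} we follow~\cite{KLMY} and change one step. That paper bounds
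fractional monotone block sensitivity by $O(\log^4 r)$, passing through its integral
version. We obtain $O(\log^2 r)$ directly, by showing that $f$ has degree at most $\log r$
when it is viewed as a function of suitably many random sensitive blocks.

\subsection{Generalizations}

Theorem~\ref{thm:main} is tight for every $d$ in its range. The matching upper bound does
not depend on the number of variables.

\begin{theorem}\label{thm:udnf}
Let $f$ be an unambiguous DNF with $N\ge2$ terms, each having at most $d\ge1$ negated
variables. Then $\ADT(f)=O(d\log^2 N)$.
\end{theorem}

Randomness saves at most a doubly logarithmic factor on our examples.

\begin{theorem}\label{thm:randomized}
The function in Theorem~\ref{thm:main} can be chosen so that, in addition,
\[
  \RADT(f)=\Omega\!\left(\frac{d\log^2 N}{\log\log N}\right).
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:general}. There we also show that ordinary
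decision trees for the same function need $2^{\Omega(d\log^2 N)}$ leaves.

\section{Preliminaries}\label{sec:prelim}

We treat a string in $\bool^n$ as the set of coordinates where it equals $1$. Terms of a
DNF are assumed to be satisfiable.

\subsection{AND-decision trees}

Consider a leaf of an ADT. Let $O$ be the union of the queried sets on its path that were
answered $1$, and let $S_1,\dots,S_t$ be the sets that were answered $0$. The
\emph{residues} of the leaf are the sets $S_j\setminus O$. An input reaches the leaf
exactly when it equals $1$ on $O$ and has a zero in every residue.

An ordinary decision tree is an ADT that queries singletons. Its \emph{$0$-depth} is the
largest number of $0$-answers on a path, and $\ZDT(f)$ is the least $0$-depth of an
ordinary decision tree for $f$.

\begin{claim}[Loff and Mukhopadhyay~\cite{LM}; see {\cite[Claim~4.4]{KLMY}}]\label{claim:lm}
Every $f:\bool^n\to\bool$ satisfies
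$\ZDT(f)\le\ADT(f)\le\ZDT(f)\cdot\lceil\log(n+1)\rceil$.
\end{claim}

\subsection{Fractional monotone block sensitivity}

We use the following notions from~\cite{KLMY}. For $z\in\bool^n$, let $\cW(f,z)$ be the
family of sets $w$, disjoint from $z$, for which $f(z\lor w)\ne f(z)$. A distribution on
sets is \emph{$p$-smooth} if every coordinate belongs to the random set with probability
at most $p$.

\begin{definition}
$\FMBS(f)$ is the largest value of $1/p$ such that, for some $z$, there is a $p$-smooth
distribution supported on $\cW(f,z)$. It is $0$ for constant functions.
\end{definition}

\begin{lemma}[{\cite[Lemma~4.6]{KLMY}}]\label{lem:klmy}
If $f$ is boolean and $\spar(f)\le r$, where $r\ge2$, then
$\ZDT(f)=O(\FMBS(f)\cdot\log r)$.
\end{lemma}

We also need the relation between sensitivity and degree.

\begin{claim}[Nisan and Szegedy~\cite{NS}]\label{claim:ns}
If $g:\bool^k\to\bool$ satisfies $g(e_j)\ne g(0^k)$ for every $j\in[k]$, then
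$k\le2\deg(g)^2$.
\end{claim}

\subsection{Tournament functions}

\begin{definition}[Tournament function]\label{def:tournament}
Let $n=dN$, and partition $[n]$ into \emph{blocks} $B_1,\dots,B_N$ of size $d$. For every
unordered pair $\{u,v\}$ of distinct indices in $[N]$, choose a \emph{conflict variable}
$i_{uv}\in B_u\cup B_v$. Put
\[
  P_v=\{i_{uv}: u\ne v,\ i_{uv}\in B_u\},\qquad
  T_v(z)=\prod_{i\in B_v}(1-z_i)\prod_{i\in P_v}z_i .
\]
The associated \emph{tournament function} is $f=\sum_{v\in[N]}T_v$.
\end{definition}

The choice of $i_{uv}$ orients the pair $\{u,v\}$ and gives it one of $d$ colors, which
explains the name. The set $P_v$ is disjoint from $B_v$ and meets every other block in at
most one variable. The variable $i_{uv}$ is negated in one of $T_u,T_v$ and positive in the
other. So $f$ is boolean, it is an unambiguous DNF, and $\spar(f)\le N2^d$.

Giving each pair of terms its own conflict is a familiar device. It appears, for instance,
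in the sink function of~\cite{CMS}, and~\cite{Pab} chooses conflicts at random for each
pair of buckets of terms. In those constructions every term is short. Here a typical term
has about $N/2$ positive literals, and only its negative part is short.

\begin{example}[Transitive tournament]
Let $d=1$ and $B_v=\{v\}$, and take $i_{uv}=\min(u,v)$. Then $T_v$ says that $v$ is the
first zero of the input. Thus $f=1-z_1\cdots z_N$, and one AND query computes it. The
hardness in Theorem~\ref{thm:main} therefore depends on the choice of conflict variables.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on $N$ is sufficiently large and $1\le d\le\log N$ whenever we discuss tournament
functions. All asymptotic notation is uniform in $d$. Set
\[
  \delta=\frac1{2d},\qquad \eta=N^{-1/5},\qquad
  q=\left\lfloor\frac{d\log N}{20}\right\rfloor,\qquad M=\lceil N^{1/10}\rceil .
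\]
A set $R\subseteq[n]$ is \emph{large} if $|R|\ge\eta n$, and \emph{small} otherwise. An
index $v$ is \emph{balanced on $R$} if
\[
  \bigl||R\cap P_v|-\delta|R|\bigr|\le\eta|R| .
\]
For $Q\subseteq[n]$ define $\pi(Q)=\prod_{u\in[N]}(1-\delta|Q\cap B_u|)$. Since
$1-a/2\ge2^{-a}$ for $0\le a\le1$,
\begin{equation}\label{eq:pi}
  \pi(Q)\ge2^{-|Q|/d}\ge N^{-1/20}\qquad\text{whenever }|Q|\le q .
\end{equation}

\begin{definition}\label{def:pseudo}
A tournament function is \emph{pseudorandom} if it has the following properties.
\begin{enumerate}[(P1)]
\item $|P_v|\ge N/3$ for every $v$.
\item For every $Q\subseteq[n]$ with $|Q|\le q$, at least $0.9N\pi(Q)$ indices $v$ satisfy
$P_v\cap Q=\emptyset$.
\item For every large $R\subseteq[n]$, all but at most $N^{0.85}$ indices are balanced on
$R$.
\item For every $z\in\bool^n$ and every $s\in[d]$, the set
\[
  L_s(z)=\{v: z\text{ equals $1$ on $P_v$ and has at least $s$ zeros in $B_v$}\}
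\]
has at most $8(d/s)\log N$ elements.
\end{enumerate}
\end{definition}

Property (P4) is needed only for the randomized protocol in Section~\ref{sec:cc}. We state
three lemmas, deduce the theorem from them, and then prove them in turn.

\begin{lemma}\label{lem:exists}
Pseudorandom tournament functions exist.
\end{lemma}

For $a=(a_1,\dots,a_M)\in[n]^M$, let $z(a)$ be the input whose zeros are exactly
$a_1,\dots,a_M$. Let $\mu_0$ be the distribution of $z(a)$ for a uniformly random $a$.

\begin{lemma}\label{lem:null}
If $f$ is a pseudorandom tournament function, then $\Pr_{z\sim\mu_0}[f(z)=1]=o(1)$.
\end{lemma}

\begin{lemma}\label{lem:leaf}
Consider an ADT that computes a pseudorandom tournament function, and a leaf labeled $0$
whose path has at most $\log^3 N$ answers equal to $0$. Under $\mu_0$, this leaf is reached
with probability at most $2^{-d\log^2 N/250}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
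Let $f$ be given by Lemma~\ref{lem:exists}, and take an ADT of depth $h$ for $f$. If
$h>\log^3 N$ we are done, because $d\le\log N$. Otherwise Lemma~\ref{lem:leaf} applies to
every $0$-leaf. There are at most $2^h$ of them, and by Lemma~\ref{lem:null} their total
probability is at least $1/2$. Therefore $2^h\cdot2^{-d\log^2 N/250}\ge1/2$.
\end{proof}

\subsection{Pseudorandomness from random conflicts}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Choose the conflict variables independently, with $i_{uv}$ uniform in $B_u\cup B_v$. Each
variable outside $B_v$ then belongs to $P_v$ with probability $\delta$. We check that each
property fails with probability $o(1)$.

\smallskip\noindent\emph{(P1).}
The size of $P_v$ is binomial with parameters $N-1$ and $1/2$. Apply the Chernoff bound
and a union bound over $v$.

\smallskip\noindent\emph{(P2).}
Fix $Q$, and let $U$ be the set of indices whose blocks meet $Q$. For $v\notin U$, the
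event $P_v\cap Q=\emptyset$ says that $i_{uv}\notin Q$ for all $u\in U$, and it has
probability $\pi(Q)$. These events involve disjoint sets of pairs, so they are independent.
There are at least $N-q\ge0.95N$ of them. By~\eqref{eq:pi} and the Chernoff bound, fewer
than $0.9N\pi(Q)$ occur with probability $\exp(-\Omega(N^{19/20}))$. The number of sets $Q$
is at most $(n+1)^q=\exp(O(\log^3 N))$.

\smallskip\noindent\emph{(P3).}
If the property fails for a large set $R$, then there is a set $V$ of $m\ge N^{0.85}/2$
indices that are all unbalanced on $R$ in the same direction. Fix $R$ and $V$, and let
\[
  X=\sum_{v\in V}|R\cap P_v| .
\]
Each conflict variable is placed in only one of the two sets $P_u,P_v$ by its pair. Hence
$X$ is a sum of at most $mN$ independent $\bool$-valued variables, one for each pair that
meets $V$. Its mean is $\delta\sum_{v\in V}|R\setminus B_v|$, which is within $m/2$ of
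$\delta m|R|$. As $\eta|R|\ge\eta^2n\ge N^{3/5}$, the failure requires
$|X-\mathbb{E}X|\ge mN^{3/5}/2$. By Hoeffding's inequality this has probability at most
\[
  2\exp\bigl(-mN^{1/5}/2\bigr)\le2\exp\bigl(-N^{1.05}/4\bigr).
\]
There are at most $2^{n+N}=\exp(O(N\log N))$ choices of $R$ and $V$.

\smallskip\noindent\emph{(P4).}
Fix $s$ and let $\ell=\lfloor8(d/s)\log N\rfloor+1$. Suppose that $L_s(z)$ contains $\ell$
indices, and for each of them choose a set $A_v\subseteq B_v$ of $s$ zeros of $z$. For two
such indices, $i_{uv}$ lies in $P_u\cup P_v$, where $z$ equals $1$. So
$i_{uv}\notin A_u\cup A_v$. For a fixed choice of the indices and the sets $A_v$, all these
conditions hold with probability
\[
  (1-s/d)^{\ell(\ell-1)/2}\le2^{-(s/d)\ell(\ell-1)/2}\le N^{-3.5\ell},
\]
since $\ell-1\ge7(d/s)\log N$. There are at most $(N2^d)^\ell\le N^{2\ell}$ such choices,
and at most $\log N$ values of $s$.
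\end{proof}

\subsection{The hard distribution}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
If $T_v(z(a))=1$, then no $a_j$ lies in $P_v$. By (P1) we have $|P_v|/n\ge1/(3d)$. A union
bound over $v$ shows that $f(z(a))=1$ with probability at most $N\exp(-M/(3d))=o(1)$.
\end{proof}

The next two estimates will be used for both deterministic and randomized trees.

\begin{claim}\label{claim:estimates}
Let $a$ be uniform in $[n]^M$.
\begin{enumerate}[(i)]
\item If $|O|\ge N^{0.92}$, then the probability that no $a_j$ lies in $O$ is at most
$2^{-2\log^3 N}$.
\item If $Y$ is a union of at most $3\log^3 N$ small sets, then the probability that
$a_j\in Y$ for more than $q$ values of $j$ is at most $2^{-d\log^2 N/250}$.
\end{enumerate}
\end{claim}

\begin{proof}
The first probability is at most $\exp(-M|O|/n)\le\exp(-N^{0.02}/\log N)$. For the second,
$M|Y|/n\le3M\eta\log^3 N\le N^{-0.08}$. So the probability is at most
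\[
  \binom{M}{q+1}\left(\frac{|Y|}{n}\right)^{q+1}\le N^{-0.08(q+1)}\le2^{-d\log^2 N/250},
\]
where the last step uses $q+1\ge(d\log N)/20$.
\end{proof}

\subsection{Small leaves from pseudorandomness}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
Let $O$ be the union of the sets answered $1$ on the path to the leaf. If
$|O|\ge N^{0.92}$, the result follows from Claim~\ref{claim:estimates}(i). Assume that
$|O|<N^{0.92}$, and let $Y$ be the union of the small residues. By
Claim~\ref{claim:estimates}(ii), it is enough to show that every input reaching the leaf
has more than $q$ zeros in $Y$.

Suppose that $z$ reaches the leaf, and that the set $Q$ of its zeros in $Y$ has size at
most $q$. By (P2) and~\eqref{eq:pi}, at least $0.9N^{0.95}$ indices $v$ satisfy
$P_v\cap Q=\emptyset$. Fewer than $N^{0.92}$ indices have a block that meets $O$. By (P3),
at most $N^{0.85}\log^3 N$ indices are unbalanced on some large residue. We can therefore
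choose $v$ such that
\[
  P_v\cap Q=\emptyset,\qquad B_v\cap O=\emptyset,\qquad
  v\text{ is balanced on every large residue.}
\]

Let $z'$ be the input that equals $1$ exactly on $O\cup P_v$. It satisfies $T_v$, so
$f(z')=1$. We claim that $z'$ reaches the leaf. Residues are disjoint from $O$, so we only
have to find a variable outside $P_v$ in each residue. A large residue $R$ has one because
$|R\cap P_v|\le(1/2+\eta)|R|<|R|$. A small residue contains a zero of $z$, which belongs to
$Q$ and hence not to $P_v$. Thus $z'$ reaches a leaf labeled $0$, a contradiction.
\end{proof}

\section{Consequences for log-rank and lifting}\label{sec:cc}

\subsection{The log-rank exponent}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Apply Theorem~\ref{thm:main} with $N=\lfloor\sqrt r\rfloor$ and $d=\lfloor\log N\rfloor$.
The number of variables $dN$ and the sparsity bound $N2^d$ are both at most $N^2\le r$, and
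$d\log^2 N=\Omega(\log^3 r)$.
\end{proof}

For the upper bound we prove an analogue, for sparsity, of the quadratic bound on
fractional block sensitivity in terms of degree~\cite{Tal}. Ways of transferring bounds
from integral to fractional monotone block sensitivity are studied in~\cite{KLMY,BJKM}.
Our argument works with the overlapping blocks themselves. It counts paths in a canonical
decision tree, in the manner of a switching lemma~\cite{Has}.

\begin{lemma}\label{lem:fmbs}
If $f$ is boolean and $\spar(f)\le r$, where $r\ge2$, then $\FMBS(f)\le8\log^2 r+4$.
\end{lemma}

\begin{proof}
Let $\D$ be a $p$-smooth distribution on $\cW(f,z)$, and put $k=\lfloor1/(4p)\rfloor$. We
may assume that $k\ge1$. Draw $w_1,\dots,w_k$ independently from $\D$, and define
\[
  g(y)=f\Bigl(z\lor\bigvee_{j:\,y_j=1}w_j\Bigr),\qquad y\in\bool^k .
\]
For every outcome, $g(e_j)\ne g(0^k)$ for all $j$. Expanding $f$ into monomials writes $g$
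as a linear combination of at most $r$ functions
\[
  c_s(y)=\mathbf{1}\Bigl[s\subseteq\bigcup_{j:\,y_j=1}w_j\Bigr],
\]
where the sets $s\subseteq[n]\setminus z$ do not depend on $w_1,\dots,w_k$.

The following decision tree computes $c_s$. Let $i$ be the least element of $s$ that lies
in no $w_j$ for which $y_j$ has already been found to be $1$. If there is no such $i$,
output $1$. If $i\in w_j$ for some $j$ that has not been queried, query $y_j$ for the least
such $j$ and repeat. Otherwise output $0$.

Fix distinct $j_1,\dots,j_D\in[k]$ and bits $b_1,\dots,b_D$. Suppose that a path of the
tree begins with these queries and answers. The element $i$ considered at step $t$ is
determined by $b_1,\dots,b_{t-1}$ and $w_{j_1},\dots,w_{j_{t-1}}$, and it must belong to
$w_{j_t}$. Given the earlier sets, this has probability at most $p$. Hence the tree has
depth at least $D$ with probability at most $(2k)^Dp^D\le2^{-D}$.

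Take $D=\lfloor\log r\rfloor+1$, so that $r2^{-D}<1$. For some outcome, all the trees have
depth at most $\log r$, and then $\deg(g)\le\log r$. Claim~\ref{claim:ns} gives
$k\le2\log^2 r$. Finally, $1/p<4(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemmas~\ref{lem:klmy} and~\ref{lem:fmbs} give $\ZDT(f)=O(\log^3 r)$. Now apply
Claim~\ref{claim:lm}.
\end{proof}

\subsection{The loss in lifting}

\begin{claim}\label{claim:det}
Let $f$ be a tournament function. With $O(\log N)$ bits of deterministic communication,
the players can decide whether there is an index $v$ such that $T_v(x\land y)=1$ and one of
$x,y$ is zero on all of $B_v$. In particular, $\PCC(f_\land)=O(\log N)$ when $d=1$.
\end{claim}

\begin{proof}
If $T_v(x\land y)=1$ and $x$ is zero on $B_v$, then $T_v(x)=1$. By unambiguity, $x$
satisfies at most one term. Alice names this term or reports that there is none, and Bob
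replies whether $y$ equals $1$ on $P_v$. They then exchange roles. When $d=1$, every term
satisfied by $x\land y$ is of this kind.
\end{proof}

\begin{claim}\label{claim:rand}
If $f$ is a pseudorandom tournament function, then
$\RCC(f_\land)=O(\log N\cdot\log\log N)$.
\end{claim}

\begin{proof}
The players first run the protocol of Claim~\ref{claim:det}. It remains to detect a
satisfied term $T_v$ for which both $x$ and $y$ have a zero in $B_v$. One of them has at
least $\lceil d/2\rceil$ zeros there. We treat the case in which this is $x$; the players
run the procedure a second time with their roles exchanged.

In this case $v$ belongs to both $A=L_{\lceil d/2\rceil}(x)$ and $A'=L_1(y)$. By (P4),
$|A|\le16\log N$ and $|A'|\le8\log^2 N$. The players use a public random function from
$[N]$ to strings of length $O(\log\log N)$, long enough that it is injective on $A\cup A'$
with probability at least $0.99$. Alice sends the hash values of the elements of $A$. For
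each of them, Bob reports whether it is the hash value of an element of $A'$. If the hash
function is injective on $A\cup A'$, both players now know $I=A\cap A'$.

The input $x\land y$ equals $1$ on $P_u$ for every $u\in I$. So for distinct $u,u'\in I$,
the conflict variable $i_{uu'}$ equals $1$ and falsifies the term whose block contains it.
The players discard all the indices falsified in this way, without communication. Each
pair loses a member, so at most one index remains. Alice sends her $d$ bits in the block of
this index, and Bob evaluates the term.

The total cost is $O(\log N\cdot\log\log N+d)$, and the error is at most $0.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Put $N=2^k$. Let $f$ and $g$ be pseudorandom tournament functions with $d=1$ and $d=k$,
respectively. The protocols are given by Claims~\ref{claim:det} and~\ref{claim:rand}. The
lower bounds are given by Theorems~\ref{thm:main} and~\ref{thm:randomized}, whose proofs
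apply to every pseudorandom tournament function.
\end{proof}

\section{Generalizations}\label{sec:general}

\subsection{Arbitrary unambiguous DNFs}

Throughout this subsection, $f$ is an unambiguous DNF with $N\ge2$ terms and at most
$d\ge1$ negated variables per term. We use the standard method of querying a variable that
takes part in many conflicts, as in~\cite{EH}, together with the binary search
of~\cite{LM}.

\begin{claim}\label{claim:popular}
Let $\rho$ be a partial assignment, and let $\nu$ be a distribution on the terms not
falsified by $\rho$ in which no term has mass above $1/2$. Then some unassigned variable is
negated in a term in the support of $\nu$, and occurs positively in a $\nu$-random term
with probability at least $1/(4d)$.
\end{claim}

\begin{proof}
Two independent terms $T,T'\sim\nu$ are distinct with probability at least $1/2$. If they
are, then some variable is negated in one and positive in the other. This variable is
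unassigned, since $\rho$ falsifies neither term. By symmetry, with probability at least
$1/4$ there is such a variable that is negated in $T$. Fix a $T$ for which this happens
with conditional probability at least $1/4$, and take the best of its at most $d$ negated
variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:udnf}]
The tree works in phases and maintains a partial assignment that agrees with the input.
Suppose that at least two terms are not yet falsified. Apply Claim~\ref{claim:popular} to
the uniform distribution on them, obtaining a variable $i_1$. Tentatively set $z_{i_1}=1$,
obtain $i_2$ in the same way, and continue until at most one term is left. Each tentative
assignment falsifies a term, so the sequence has length at most $N-1$.

By querying ANDs of prefixes, the tree finds the first zero in this sequence, or learns
that there is none, with at most $\lceil\log N\rceil$ queries. In the first case the number
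of unfalsified terms is multiplied by at most $1-1/(4d)$. In the second case at most one
term remains. So there are $O(d\log N)$ phases. A last remaining term can be evaluated with
$d+1$ queries.
\end{proof}

Lemma~\ref{lem:klmy} and Claim~\ref{claim:lm} combine to give
\begin{equation}\label{eq:chain}
  \ADT(f)=O\bigl(\FMBS(f)\cdot\log\spar(f)\cdot\log n\bigr),
\end{equation}
and both bounds in~\eqref{eq:klmy} were derived from this inequality. By the next claim,
its right side is $O(d\log^2 N)$ for the functions of Theorem~\ref{thm:main}. Thus
\eqref{eq:chain} is tight for them, including when all three factors are unbounded.

\begin{claim}\label{claim:fmbsudnf}
$\FMBS(f)\le4d$.
\end{claim}

\begin{proof}
Let $w$ be a random element of $\cW(f,z)$. We find a variable that belongs to $w$ with
probability at least $1/(4d)$. If $z$ satisfies a term, then $w$ always contains one of the
at most $d$ negated variables of that term, and we are done.

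Otherwise $z\lor w$ satisfies a unique term. Let $\nu$ be the distribution of this term,
and let $\rho$ assign $1$ to the variables in $z$. No term in the support of $\nu$ is
falsified by $\rho$. Each of these terms has a positive variable outside $z$, since $z$
does not satisfy it, and all such variables belong to $w$. If some term has mass above
$1/2$, take one of its positive variables outside $z$. If not, apply
Claim~\ref{claim:popular}.
\end{proof}

\subsection{Randomized trees}

Fix a pseudorandom tournament function $f$. We pair $\mu_0$ with a \emph{planted}
distribution $\mu_1$. Choose $v\in[N]$ uniformly, and then choose $a_1,\dots,a_M$
independently and uniformly from $[n]\setminus P_v$. The input $z_v(a)$ has zeros exactly
at $B_v\cup\{a_1,\dots,a_M\}$. It always satisfies $T_v$.

\begin{lemma}\label{lem:planted}
Let $\cT$ be any deterministic ADT of depth $h\le d\log^2 N/(2000\log\log N)$. Then
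\[
  \Pr_{z\sim\mu_1}[\cT(z)=0]\ge\frac34\Pr_{z\sim\mu_0}[\cT(z)=0]-o(1),
\]
where the $o(1)$ term does not depend on $\cT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:randomized}]
Suppose that a randomized ADT of this depth computes $f$ with error at most $1/3$. Average
the inequality of Lemma~\ref{lem:planted} over its randomness. The left side becomes at
most $1/3$. By Lemma~\ref{lem:null}, the right side becomes at least $1/2-o(1)$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:planted}]
By adding queries to the empty set, assume that every path has length $h$. We partition
$[n]^M$ into product sets, and compare the two distributions on each of them.

\smallskip\noindent\emph{Records.}
Given $a\in[n]^M$, let $S_1,\dots,S_h$ be the queries made on $z(a)$. Let $\omega_t$ be the
least $j$ with $a_j\in S_t$, or $M+1$ if there is none. We call
$\omega=(\omega_1,\dots,\omega_h)$ the \emph{record} of $a$, and consider only records that
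occur. The record determines the answers, and hence the queries and the leaf. The tuples
with record $\omega$ form the product set $R_1\times\dots\times R_M$, where
\[
  R_j=\Bigl(\bigcap_{t:\,\omega_t=j}S_t\Bigr)\setminus\bigcup_{t:\,\omega_t>j}S_t
\]
and an empty intersection means $[n]$. As before, $O$ is the union of the sets answered
$1$.

The \emph{type} of a record specifies which entries equal $M+1$, and the relative order,
including ties, of the other entries. There are at most $(h+1)^h$ types, and the type
determines $S_1,\dots,S_h$. Given the type, $R_j$ depends only on the position of $j$
relative to the at most $h$ distinct entries of $\omega$. So each type determines a list of
at most $2h+1$ sets that includes all of $R_1,\dots,R_M$.

\smallskip\noindent\emph{Most records are good.}
Call a record \emph{good} if $|O|<N^{0.92}$ and $R_j$ is small for at most $q$ values of
$j$. Let $a$ be uniform in $[n]^M$. By Claim~\ref{claim:estimates}(i) and a union bound
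over the leaves, the first condition fails with probability at most
$2^{h-2\log^3 N}=o(1)$. If the second condition fails, then more than $q$ coordinates of
$a$ lie in the union of the small sets on the list of some type. By
Claim~\ref{claim:estimates}(ii), this has probability at most
\[
  (h+1)^h\cdot2^{-d\log^2 N/250}\le2^{-d\log^2 N/500}=o(1),
\]
because $\log(h+1)\le4\log\log N$. Finally, call $a$ \emph{scattered} if its coordinates
lie in $M$ different blocks. This fails with probability at most $M^2/N=o(1)$.

\smallskip\noindent\emph{Comparing the distributions on a good record.}
Fix a good record, with product set $R=R_1\times\dots\times R_M$. Let $J$ be the set of $j$
for which $R_j$ is small, so that $|J|\le q$. Let $V$ be the set of indices $v$ such that
$B_v\cap O=\emptyset$ and $v$ is balanced on $[n]$ and on every large $R_j$. There are at
most $2h+1$ distinct sets $R_j$, so (P3) gives
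\[
  N-|V|\le N^{0.92}+(2h+2)N^{0.85}\le2N^{0.92}.
\]
If $v\in V$ and $a\in R$, then $z_v(a)$ and $z(a)$ reach the same leaf. Indeed, the extra
zeros in $B_v$ avoid $O$, and they cannot change a $0$-answer.

Let $v\in V$. Since $\delta\le1/2$, balance gives
\[
  n-|P_v|\le(1+2\eta)(1-\delta)n,\qquad
  |R_j\setminus P_v|\ge(1-2\eta)(1-\delta)|R_j|\quad\text{for }j\notin J .
\]
Write $Q(a)=\{a_j:j\in J\}$. In the planted experiment we therefore have
\begin{align}
  \Pr[a\in R\mid v]
  &=\prod_{j=1}^M\frac{|R_j\setminus P_v|}{n-|P_v|}
   \ge\left(\frac{1-2\eta}{1+2\eta}\right)^{M}\frac{|R|}{n^M}
     \prod_{j\in J}\frac{|R_j\setminus P_v|}{(1-\delta)|R_j|}\notag\\
  &\ge(1-4\eta M)\,\frac{|R|}{n^M}\cdot
     \frac{\Pr_{a\in R}[Q(a)\cap P_v=\emptyset]}{(1-\delta)^{|J|}},\label{eq:ratio}
\end{align}
where $\Pr_{a\in R}$ refers to the uniform distribution on $R$. Note that $\eta M=o(1)$.

If $a\in R$ is scattered, then $\pi(Q(a))=(1-\delta)^{|J|}$, which is at least $N^{-1/20}$
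by~\eqref{eq:pi}. By (P2), the number of $v\in V$ with $Q(a)\cap P_v=\emptyset$ is then at
least
\[
  0.9N(1-\delta)^{|J|}-2N^{0.92}\ge0.8N(1-\delta)^{|J|}.
\]
Sum~\eqref{eq:ratio} over $v\in V$ and divide by $N$. In the planted experiment, this gives
\[
  \Pr[v\in V\text{ and }a\in R]\ge\frac34\cdot
  \frac{|\{a\in R: a\text{ is scattered}\}|}{n^M}.
\]

To finish, sum this inequality over the good records whose leaf is labeled $0$. Their
product sets are disjoint, so the left sides add up to at most
$\Pr_{z\sim\mu_1}[\cT(z)=0]$. The right sides add up to at least
$\frac34\Pr_{z\sim\mu_0}[\cT(z)=0]-o(1)$.
\end{proof}

\subsection{Decision tree size}

Lemma~\ref{lem:leaf} does not restrict the number of $1$-answers on a path, so it also
applies to ordinary decision trees of any depth.

\begin{corollary}
Every ordinary decision tree for a pseudorandom tournament function has at least
$2^{d\log^2 N/250-1}$ leaves. In particular, some functions with at most $r$ variables and
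at most $r$ monomials need decision trees of size $2^{\Omega(\log^3 r)}$.
\end{corollary}

\begin{proof}
We may assume that no path queries a variable twice. Under $\mu_0$, a given set of $t$
variables is entirely zero with probability at most $(M/n)^t\le2^{-t}$. So a leaf with more
than $\log^3 N$ answers equal to $0$ has probability at most $2^{-\log^3 N}$. The other
$0$-leaves are covered by Lemma~\ref{lem:leaf}. By Lemma~\ref{lem:null}, the $0$-leaves
have total probability at least $1/2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Cubic or quartic}

For functions with at most $r$ monomials and $r^{O(1)}$ variables, the worst-case ADT depth
is between $\Omega(\log^3 r)$ and $O(\log^4 r)$. By~\eqref{eq:chain}, a better lower bound
in this range needs $\FMBS(f)$ to grow faster than $\log r$. By
Claim~\ref{claim:fmbsudnf}, an unambiguous DNF with $O(\log r)$ negations per term cannot
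achieve this. The cancellations in the construction of~\cite{NW} do give large
sensitivity, but we have not been able to combine them with random conflicts. We expect
the lower bound to be the truth.

\begin{conjecture}
Every boolean function $f$ with $\spar(f)\le r$, where $r\ge2$, satisfies
$\ADT(f)=O(\log^3 r)$.
\end{conjecture}

\subsection{Communication complexity}

The condition $x_i\land y_i=0$ is the disjoint union of the two rectangles $\{x_i=0\}$ and
$\{x_i=1,\,y_i=0\}$. For a tournament function, the $1$-entries of $f_\land$ are therefore
partitioned into $N2^d$ rectangles, and $\PCC(f_\land)=O(\log^2 N)$ by~\cite{Yan}. So it
remains possible that every AND-function of rank $r$ has a protocol of cost $O(\log^2 r)$.
Theorem~\ref{thm:cubic} shows that such protocols cannot always come from simulating an
ADT. The players would have to make further use of their own inputs, as they do in
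Claim~\ref{claim:det}.

\subsection{The lifting exponent}

When the number of variables is at most $2^{O(C)}$, Theorem~\ref{thm:lifting}(i)
and~\eqref{eq:klmy} place the optimal exponent of deterministic lifting between $2$ and
$4$. Our example has $\ZDT(f)=O(\log N)$, so the whole gap that we exhibit comes from
searching for zeros. We do not know whether a larger gap is possible. We also do not know
whether the $\log\log N$ factors in Theorem~\ref{thm:randomized} and
Claim~\ref{claim:rand} can be removed, which would make the randomized separation exactly
cubic.

\end{document}
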